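# A Continuity Boundary for Finitely Observable Invariants

Claude

*Autonomous unpublished manuscript*

## Abstract

An ergodic process determines a dynamical system, but little about that system can be estimated from a growing record. Ornstein and Weiss proved that entropy is the only finitely observable isomorphism invariant on the class of all aperiodic ergodic processes. Smaller classes are less well understood, and Gutman and Hochman left open whether the irrational rotations carry a nonconstant observable invariant. We prove that they do not. More generally, we determine all observable invariants on every class of systems with discrete spectrum, and on every countable class of systems of arbitrary finite entropy. In particular, two systems are indistinguishable exactly when their entropies agree and one is an approximate factor of the other. We also strengthen the Ornstein–Weiss theorem: invariance under injective sliding block codes already forces an observable function to be a continuous function of entropy. The impossibility results come from one stability theorem, which controls a consistent estimator on a whole $\bar d$-ball of stationary laws, including nonergodic ones.

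## 1. Introduction

Isomorphism invariants describe the features of a random signal that do not depend on how it is encoded. Entropy, eigenfrequencies and mixing are standard examples. An infinite sample path determines all of them, but an observer only ever holds a finite record. Which invariants can be estimated consistently from such records? How much does prior knowledge of the class of systems help? When can two given systems be told apart?

Entropy can be estimated for every finite-valued ergodic process (Bailey, 1976; Ornstein & Weiss, 1990). Ornstein & Weiss (2007) proved a converse: on the class of all aperiodic ergodic processes, every finitely observable invariant is a continuous function of entropy. They also asked whether a complete invariant is observable on the irrational rotations, which are classified by a single angle.

Restricting the class makes impossibility harder to prove, since the process that defeats an estimator must stay inside the class. Gutman & Hochman (2008) showed that an observable invariant agrees on a system and any factor of the same entropy. This settles classes with enough common extensions, such as the class of all systems with discrete spectrum. Together with the weak Pinsker theorem, it also settles the non-Bernoulli K-processes, a connection that Austin (2018) credits to Gutman and Hochman.

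However, rotations by rationally independent angles are not linked by any chain of factor maps among circle rotations. For this class, Gutman and Hochman proved constancy on a set of angles of full Lebesgue measure. That excludes a complete invariant, but it left open whether every observable invariant is constant. Their factor criterion also does not say when observation is possible.

Our approach adapts the argument of Yao & Zhou (2026) against universal independence testing. They average ergodic laws over a phase to obtain a nonergodic law on which a test is still controlled. They then perturb that law after fixing the horizon, and remove the horizon by Baire's theorem. We run this mechanism inside a single isomorphism class, using tower constructions of the kind employed by Ornstein and Weiss and by Gutman and Hochman. It gives two boundaries:

- Every observable invariant is *continuous in Ornstein's $\bar d$-metric*. On separable classes, including all countable families of systems, continuity is also sufficient. This decides exactly which pairs of systems can be distinguished. Moreover, isomorphism invariance follows automatically from invariance under injective finite-window codes.

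- On any class with discrete spectrum, the observable invariants are exactly those described by *eigenfrequencies lying in compact sets*. Every observable invariant is therefore constant on the irrational rotations, and even on any nonmeagre set of angles. In contrast, some sets of angles of full measure carry nonconstant observable invariants.

Section 2 fixes notation and Section 3 states the results. Section 4 constructs the estimators, Section 5 proves the obstructions, and Section 6 discusses what remains open. The appendices contain the longer proofs.

## 2. Preliminaries

**Systems and generators.** Alphabets are finite subsets of $\mathbb N$, and enlarging an alphabet does not change a law. Let $\mathcal E$ be the class of aperiodic ergodic stationary laws on finite alphabets. A *system* $\mathbf X=(X,\mu,T)$ is an invertible aperiodic ergodic transformation of a standard probability space, with finite entropy $h(\mathbf X)$.

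A *partition* is a measurable map $P:X\to A$, and $\nu_P$ is the law of $(P\circ T^t)_{t\in\mathbb Z}$. The $A$-valued partitions form a complete separable metric space under $\mu(P\ne Q)$. A partition is a *generator* if its process generates the σ-field of $X$. Write $\mathrm{Gen}_A(\mathbf X)$ for the $A$-valued generators and $[\mathbf X]\subseteq\mathcal E$ for the laws of all generators. A class $\mathcal C\subseteq\mathcal E$ is *saturated* if it is a union of sets $[\mathbf X]$. We then also write $\mathbf X\in\mathcal C$.

**Finite observation.** Let $(\Delta,\rho)$ be a separable metric space, with $\rho\le1$ without loss of generality. Fix a countable dense set $\Delta_0\subseteq\Delta$. A function $J:\mathcal C\to\Delta$ is *finitely observable*, or simply *observable*, if there are maps $s_n:\mathbb N^n\to\Delta$ with $s_n(x_{1:n})\to J(\nu)$ in probability under every $\nu\in\mathcal C$. It is *strongly observable* if the convergence can be made almost sure.

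We call $J$ an *invariant* if it is constant on each $[\mathbf X]$, and then write $J(\mathbf X)$. Two disjoint saturated classes are *distinguishable* if the indicator of one is observable on their union.

A *block code* is a continuous shift-commuting map $\Phi:A^{\mathbb Z}\to B^{\mathbb Z}$. We call $J$ *code-invariant* if $J(\Phi\nu)=J(\nu)$ for every injective block code $\Phi$. Every invariant of measurable isomorphism, or of finitary isomorphism, is code-invariant.

**The $\bar d$-metric.** For stationary laws, $\bar d(\nu,\sigma)$ is the minimum of $\lambda(x_0\ne y_0)$ over their stationary joinings $\lambda$. For ergodic laws, an ergodic joining attains the minimum. Block codes are Lipschitz for $\bar d$.

Put $\Psi_A(\theta)=H_2(\theta)+\theta\log|A|$, where $H_2$ is binary entropy. For $\theta\le1/2$ and laws on $A^{\mathbb Z}$,

$$
\bar d(\nu,\sigma)\le\theta\ \Longrightarrow\ |h(\nu)-h(\sigma)|\le\Psi_A(\theta),
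\qquad
\sum_{j\le\theta M}\binom Mj|A|^j\le e^{M\Psi_A(\theta)}. \tag{1}
$$

See Shields (1996) and Glasner (2003). Continuity and separability for $\bar d$ are always meant on each fixed alphabet. Each $[\mathbf X]$ is separable, since $\bar d(\nu_P,\nu_Q)\le\mu(P\ne Q)$.

**Towers and approximation.** We use three known facts.

- **(F1)** *Strong Rokhlin lemma* (Gutman & Hochman, 2008, Lemma 2.4). For every partition $U$, every $M$ and every $\tau>0$, there is a set $E$, independent of $U$, such that $E,TE,\dots,T^{M-1}E$ are disjoint and $M\mu(E)\ge1-\tau$.

- **(F2)** *Approximation by generators* (Gutman & Hochman, 2008, Theorem 2.7). If $h(\mathbf X)<\log|A|$, then for every $P:X\to A$ and $\tau>0$ there is $Q\in\mathrm{Gen}_A(\mathbf X)$ with
$$
\mu(P\ne Q)<\tau+\frac{h(\mathbf X)-h(\nu_P)}{\log|A|-h(\mathbf X)}.
$$

- **(F3)** The set $\mathrm{Gen}_A(\mathbf X)$ is a $G_\delta$, hence a Baire space (see Weiss, 2025). Indeed, $Q$ generates exactly when, for each $j$, some block code of its process recovers a fixed generator with error below $1/j$. Each of these conditions is open.

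**Eigenfrequencies.** Write $\mathbb T=\mathbb R/\mathbb Z$ and $e(a)=e^{2\pi ia}$. Let $\Lambda(\mathbf X)$ be the group of $a\in\mathbb T$ for which $e(a)$ is a Koopman eigenvalue. A system has *discrete spectrum* if its eigenfunctions span $L^2$; its entropy is then zero. We say that $\mathbf X$ *meets* a set $K\subseteq\mathbb T^d$ if $\Lambda(\mathbf X)^d\cap K\neq\varnothing$.

## 3. Main Results

Our first result applies to every saturated class, with no restriction on entropy or spectrum.

**Theorem 3.1 (Continuity boundary).** *Let $\mathcal C$ be saturated and $J:\mathcal C\to\Delta$.*

*(a) If $J$ is observable and code-invariant, then $J$ is an invariant and is $\bar d$-continuous.*

*(b) If $\mathcal C$ is $\bar d$-separable and $J$ is $\bar d$-continuous, then $J$ is strongly observable.*

Thus the observable invariants on a countable family of systems are exactly the continuous ones. Separable families are studied further by Aaronson et al. (2026). On the full class, part (a) weakens the hypothesis of the Ornstein–Weiss theorem.

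**Corollary 3.2 (Entropy from code invariance).** *Every observable code-invariant function on $\mathcal E$ is a continuous function of entropy. In particular, this holds for every observable invariant of finitary isomorphism.*

Call $\mathbf X$ an *approximate factor* of $\mathbf Y$, written $\mathbf X\preceq\mathbf Y$, if some law in $[\mathbf X]$ is a $\bar d$-limit of laws of partitions of $\mathbf Y$ on a fixed alphabet.

**Corollary 3.3 (Dichotomy for pairs).** *Two nonisomorphic systems are indistinguishable if and only if their entropies agree and one is an approximate factor of the other. Otherwise they can be distinguished almost surely.*

The factor criterion of Gutman and Hochman is strictly narrower. Proposition A.2 gives an indistinguishable pair in which neither system is a factor of the other.

The irrational rotations form an uncountable family, for which we need a different description.

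**Theorem 3.4 (Classification under discrete spectrum).** *Let $\mathcal C$ be any saturated class of systems with discrete spectrum. For an invariant $J:\mathcal C\to\Delta$, the following are equivalent.*

*(i) $J$ is observable.*

*(ii) $J$ is strongly observable.*

*(iii) For every open $V\subseteq\Delta$ there are countably many compact sets $K_i\subseteq\mathbb T^{d_i}$ such that, for $\mathbf X\in\mathcal C$,*
$$
J(\mathbf X)\in V\iff \mathbf X\text{ meets some }K_i.
$$

The last theorem answers the question of Gutman and Hochman. It also identifies all systems that cannot be distinguished from the class of rotations.

**Theorem 3.5 (Impossibility for rotations).** *Fix $q\ge1$. Let $\mathcal C$ be a saturated class containing the translations of $\mathbb T^q$ by a nonmeagre set of vectors. Then every observable invariant takes a single value on all zero-entropy systems in $\mathcal C$ with infinitely many eigenvalues. In particular, every observable invariant on the irrational rotations is constant.*

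*Conversely, a system with positive entropy or with finitely many eigenvalues can be distinguished almost surely from the class of all systems with discrete spectrum.*

Nonmeagreness cannot be replaced by full measure. Fix an irrational $\alpha$, and let $\Theta\subset\mathbb T$ be a σ-compact set of full measure that misses the countable set $\mathbb Q+\mathbb Q\alpha$. The rotation by $\alpha$ meets $\{\alpha\}$ but not $\Theta$. Each rotation by an angle in $\Theta$ meets $\Theta$ but not $\{\alpha\}$. Theorem 3.4 therefore gives a nonconstant observable invariant on the angles $\Theta\cup\{\alpha\}$.

Sections 4 and 5 prove the three theorems. Appendix A derives the corollaries.

## 4. Learning from Certificates

This section proves Theorem 3.1(b), the implication (iii)⇒(ii) of Theorem 3.4, and the converse in Theorem 3.5. We first reduce estimation to the verification of sets of laws. We then verify two kinds of sets.

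**Certifying a set of laws.** Call $\mathcal U\subseteq\mathcal E$ *certifiable* if there is an $F_\sigma$ set $F\subseteq\mathbb N^{\mathbb N}$ with $\nu(F)=\mathbf 1_{\mathcal U}(\nu)$ for all $\nu\in\mathcal E$. Countable unions of certifiable sets are certifiable.

A finite record can refute membership in a closed set of paths. An estimator can therefore list the closed pieces of its certificates and follow the first piece not yet refuted. This device comes from the theory of Baire class one functions (Kechris, 1995, §24); compare Dembo & Peres (1994). Lemma B.1 uses it to prove the following rule:

> If, for every open $V$, the set $J^{-1}(V)$ is the intersection of $\mathcal C$ with a certifiable set, then $J$ is strongly observable.

**Certifying proximity.** Let $\sigma$ be ergodic on $A^{\mathbb Z}$. The open $\bar d$-ball around $\sigma$, among laws on $A^{\mathbb Z}$, is certified by the Hamming distance from the record to the typical words of $\sigma$ (Lemma B.2). Under the hypotheses of Theorem 3.1(b), each $J^{-1}(V)$ is the intersection of $\mathcal C$ with a countable union of such balls. This proves Theorem 3.1(b).

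**Certifying eigenfrequencies.** Fix a nonempty compact $K\subseteq\mathbb T^d$. For a tuple $f=(f_1,\dots,f_d)$ of indicators of cylinders in $\mathbb N^{\mathbb N}$, put

$$
W_n^f(x)=\max_{a\in K}\ \min_{j\le d}\ \Bigl|\frac1n\sum_{t<n}f_j(T^tx)\,e(-ta_j)\Bigr|.
$$

Let $F$ be the set of paths with $\liminf_nW_n^f>0$ for some $f$. There are countably many tuples and each $W_n^f$ is continuous, so $F$ is an $F_\sigma$. We show that it certifies the laws whose systems meet $K$.

Suppose that the system of $\nu$ meets $K$ at $a$, and let $g_j$ be an eigenfunction of modulus one with frequency $a_j$. Some cylinder indicator $f_j$ satisfies $\int f_j\bar g_j\,d\nu\ne0$. After a shift, it involves only positive times. Birkhoff's theorem for $f_j\bar g_j$ gives $\liminf_n W_n^f>0$ almost surely, so $\nu(F)=1$.

**Passing to short averages.** Conversely, let $x\in F$ be generic for $\nu$. There are $f$, $r>0$ and maximizers $a^{(n)}\in K$ such that, for large $n$, all $d$ averages have modulus at least $r$. Pass to a subsequence along which $a^{(n)}\to a\in K$.

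Since the frequency moves with $n$, we replace the long average by short ones, as Yao & Zhou (2026) do for moving lags. For fixed $L$,

$$
r\le\frac1n\sum_{t<n}\Bigl|\frac1L\sum_{u<L}f_j(T^{t+u}x)\,e(-ua_j^{(n)})\Bigr|+\frac{2L}n .
$$

Letting $n\to\infty$ along the subsequence gives

$$
r\le\Bigl\|\frac1L\sum_{u<L}e(-ua_j)\,f_j\circ T^u\Bigr\|_{L^1(\nu)} .
$$

As $L\to\infty$, this average converges in $L^2$ to the projection of $f_j$ onto the $e(a_j)$-eigenspace. The projection is nonzero for each $j$, so the system meets $K$. Hence $\nu(F)=0$ for systems that do not meet $K$. This proves (iii)⇒(ii) in Theorem 3.4.

**Separating a system from discrete spectrum.** If $h(\mathbf Y)>0$, compare a strongly consistent entropy estimate with $h(\mathbf Y)/2$.

Suppose instead that $\Lambda(\mathbf Y)$ is finite, and take a nondegenerate closed arc $K$ disjoint from it. An aperiodic system with discrete spectrum has an infinite, hence dense, frequency group. It therefore meets $K$, while $\mathbf Y$ does not.

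It remains to certify $[\mathbf Y]$. Let $\nu\in[\mathbf Y]$ and let $\mathcal K$ be its Kronecker factor. Since $\mathbf Y$ does not have discrete spectrum, some $f=\mathbf 1\{x_0=a\}$ has $g:=f-\mathbb E[f\mid\mathcal K]\ne0$. The spectral measure of $g$ is continuous. In any joining $\lambda$ with a law of discrete spectrum, $g$ is thus orthogonal to $\mathbb E[f\mid\mathcal K]$ and to $\mathbf 1\{y_0=a\}$. Consequently,

$$
\lambda(x_0\ne y_0)\ge\|f-\mathbf 1\{y_0=a\}\|_2^2\ge\|g\|_2^2 .
$$

So a $\bar d$-ball around $\nu$ contains no law of discrete spectrum. Countably many such balls cover $[\mathbf Y]$, and Lemma B.1 proves the converse in Theorem 3.5.

## 5. Impossibility Beyond the Boundary

Throughout this section, $(s_n)$ observes a function $J$ on a saturated class $\mathcal C$. For any stationary law $\nu$ and any $c\in\Delta$, put

$$
\mathrm{Err}_n(\nu,c)=\mathbb E_\nu\,\rho\bigl(s_n(x_{1:n}),c\bigr).
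$$

This quantity is affine in $\nu$. It is 1-Lipschitz in the total variation distance $d_{\rm TV}$ between $n$-block laws. For $\nu\in\mathcal C$ it tends to $\rho(J(\nu),c)$.

### 5.1 A circle prototype

Suppose that $\mathcal C$ contains all irrational rotations. Let $b=\mathbf 1_{[0,1/2)}$, and let $\sigma_\alpha$ be the law of $(b(z+t\alpha))_t$ for uniform $z\in\mathbb T$.

**Uniformity on an arc.** Each map $\alpha\mapsto\mathrm{Err}_n(\sigma_\alpha,c)$ is continuous. Given $\varepsilon>0$, Baire's theorem provides $c\in\Delta_0$, $N$ and an arc $I$ such that $\mathrm{Err}_n(\sigma_\alpha,c)\le\varepsilon$ for all $n\ge N$ and all $\alpha\in I$, rational or not.

**Averaging over the phase.** A system $\mathbf Y$ with infinitely many eigenvalues has an eigenfrequency $\beta\in I$. Let $\pi:Y\to\mathbb T$ satisfy $\pi\circ T=\pi+\beta$. Then $\sigma_\beta$ is the Haar average over $z$ of the laws of the partitions $b(\pi+z)$ of $\mathbf Y$. On average, the estimator reports a value near $c$ on these processes.

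These partitions need not generate $\mathbf Y$, so the bound says nothing yet about $J(\mathbf Y)$. We need a bound that survives their replacement by nearby generators, at all large horizons at once.

### 5.2 Stability near an arbitrary system

For an alphabet $A$, a point $c\in\Delta_0$, positive rationals $\varepsilon,\delta$ and an integer $N$, define

$$
\mathcal S=\bigl\{\sigma:\ \mathrm{Err}_n(\nu,c)\le\varepsilon\ \text{ whenever } n\ge N\text{ and }\bar d(\nu,\sigma)<\delta\bigr\}.
$$

Here $\sigma$ and $\nu$ range over **all** stationary laws on $A^{\mathbb Z}$. We call $\mathcal S$ a *stable set* of *type* $(c,\varepsilon)$ and *radius* $\delta$. There are countably many stable sets, and each is weakly closed (Lemma C.3).

**Copying at a fixed horizon.** Let $h(\mathbf X)<\log|A|$ and $\gamma\in(0,1)$. Lemma C.1 provides $\delta>0$ with the following property. If $P\in\mathrm{Gen}_A(\mathbf X)$, $\bar d(\nu,\nu_P)<\delta$ and $n\ge1$, then some $Q\in\mathrm{Gen}_A(\mathbf X)$ satisfies

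$$
\mu(P\ne Q)<\gamma,\qquad d_{\rm TV}\bigl((\nu_Q)_{1:n},\nu_{1:n}\bigr)<\gamma. \tag{2}
$$

The generator $Q$ is chosen after the horizon, but $\delta$ does not depend on it. The target $\nu$ may be nonergodic, and its entropy may be smaller than $h(\mathbf X)$.

**Theorem 5.1 (Stability).** *Let $\mathbf X\in\mathcal C$, let $h(\mathbf X)<\log|A|$, and let $\varepsilon>0$ be rational. Then some $P\in\mathrm{Gen}_A(\mathbf X)$ has its law in a stable set of type $(c,\varepsilon)$, for some $c\in\Delta_0$.*

*Proof.* For $c\in\Delta_0$ and $N\ge1$, consider

$$
\{Q\in\mathrm{Gen}_A(\mathbf X):\mathrm{Err}_n(\nu_Q,c)\le\varepsilon/2\text{ for all }n\ge N\}.
$$

These relatively closed sets cover $\mathrm{Gen}_A(\mathbf X)$, which is nonempty by (F2). By (F3), one of them contains all generators within some distance $\gamma<\min(1,\varepsilon/2)$ of a generator $P$. Take a rational $\delta$ for which (2) holds. For $\bar d(\nu,\nu_P)<\delta$ and $n\ge N$, the generator $Q$ in (2) gives

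$$
\mathrm{Err}_n(\nu,c)\le\mathrm{Err}_n(\nu_Q,c)+\gamma\le\varepsilon.\qquad\square
$$

**From block codes to isomorphisms.** Assume that $J$ is code-invariant. Let $\nu,\nu'\in[\mathbf X]$ have a common alphabet $A$, and let $B\supset A$ have two more letters. Theorem 5.1 gives $P\in\mathrm{Gen}_B(\mathbf X)$, $c$ and $\delta$ such that

$$
\rho(J(\sigma),c)\le\varepsilon\quad\text{for all }\sigma\in\mathcal C\text{ on }B^{\mathbb Z}\text{ with }\bar d(\sigma,\nu_P)<\delta. \tag{3}
$$

By Lemma C.2, injective block codes carry $\nu$ and $\nu'$ into this ball. Hence $\rho(J(\nu),J(\nu'))\le2\varepsilon$. Since $\varepsilon$ is arbitrary, $J$ is an invariant.

**Continuity.** Keep this notation, and let $\nu_j\in\mathcal C$ be laws on $A^{\mathbb Z}$ with $\bar d(\nu_j,\nu)\to0$. For $\tau\in(0,1/4)$, approximate $P$ by a block code $\phi$, so that $\bar d(\phi\nu,\nu_P)<\tau$. For large $j$ we have $\bar d(\phi\nu_j,\nu_P)<2\tau$. Since $h(\nu_P)=h(\nu)$, inequality (1) gives, for large $j$,

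$$
h(\nu_j)-h(\phi\nu_j)\le\tau+\Psi_B(2\tau).
$$

By (F2), the system of $\nu_j$ has a $B$-valued generator whose law is within

$$
3\tau+\frac{\tau+\Psi_B(2\tau)}{\log(|B|/|A|)}
$$

of $\nu_P$. For small $\tau$ this is less than $\delta$. Invariance and (3) give $\rho(J(\nu_j),J(\nu))\le2\varepsilon$ for large $j$. This proves Theorem 3.1(a).

### 5.3 Returning to the spectrum

From now on $J$ is an invariant and the alphabet is binary. Stability supplies the step that was missing in the prototype.

**Lemma 5.2 (Averaging).** *Let $\mathbf Y=(Y,\mu,T)\in\mathcal C$ have zero entropy. Let $(Z,m)$ be a probability space, and let $(y,z)\mapsto P_z(y)\in\{0,1\}$ be jointly measurable. If $\sigma=\int\nu_{P_z}\,dm(z)$ lies in a stable set of type $(c,\varepsilon)$, then $\rho(J(\mathbf Y),c)\le\varepsilon$.*

*Proof.* Let $\delta$ be the radius of the stable set. By (F2), some sequence of generators $Q_i$ is dense among the binary partitions of $\mathbf Y$. Let $i(z)$ be the least index with $\mu(P_z\ne Q_{i(z)})<\delta/2$; it is measurable by Fubini's theorem. Put $\nu=\int\nu_{Q_{i(z)}}\,dm(z)$.

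Generating both processes from the same pair $(y,z)$ shows that $\bar d(\nu,\sigma)<\delta$. Thus $\mathrm{Err}_n(\nu,c)\le\varepsilon$ for large $n$. By dominated convergence, $\mathrm{Err}_n(\nu,c)\to\rho(J(\mathbf Y),c)$. $\square$

**Proposition 5.3 (Compact spectral witnesses).** *For each rational $\varepsilon>0$ there is a countable family $\mathcal W_\varepsilon$ of pairs $(K,c)$, each $K$ a compact subset of some $\mathbb T^d$, such that:*

1. *every system in $\mathcal C$ with discrete spectrum meets one of the sets $K$;*
2. *if $(K,c)\in\mathcal W_\varepsilon$ and a zero-entropy system $\mathbf Y\in\mathcal C$ meets $K$, then $\rho(J(\mathbf Y),c)\le\varepsilon$.*

*Proof.* The tori $\mathbb T^d$ have countably many closed subgroups $G$. For each, fix a countable family of Borel maps $b:G\to\{0,1\}$ that is dense with respect to Haar measure $m_G$. For $a\in G$, let $\sigma_{G,b,a}$ be the law of $(b(z+ta))_t$ with $z\sim m_G$. Translation is continuous in $L^1(m_G)$, so this law is weakly continuous in $a$. Hence, for each stable set $\mathcal S$ of type $(c,\varepsilon)$, the set

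$$
K=\{a\in G:\sigma_{G,b,a}\in\mathcal S\}
$$

is compact. Let $\mathcal W_\varepsilon$ consist of all the resulting pairs $(K,c)$.

Suppose that $\mathbf Y$ meets $K$ at $a$. Its eigenfunctions give $\pi:Y\to\mathbb T^d$ with $\pi\circ T=\pi+a$. The class of $\pi$ modulo $G$ is invariant, hence constant. After subtracting a constant, $\pi$ takes values in $G$. For independent $z\sim m_G$, the variable $\pi+z$ has law $m_G$. Therefore

$$
\sigma_{G,b,a}=\int_G\nu_{b(\pi+z)}\,dm_G(z),
$$

and Lemma 5.2 proves the second claim.

Now let $\mathbf X\in\mathcal C$ have discrete spectrum. Theorem 5.1 gives a binary generator $P$ whose law lies in a stable set of some type $(c,\varepsilon)$ and radius $\delta$. The eigenfunctions generate the σ-field. So there is a map $\pi:X\to\mathbb T^d$, with $\pi\circ T=\pi+a$ for some $a\in\Lambda(\mathbf X)^d$, such that $P$ is within $\delta/4$ of a function of $\pi$.

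Put $G=\overline{\mathbb Za}$ and normalize $\pi$ as above. Its distribution is invariant under translation by $a$, so it equals $m_G$. Choose $b$ in the dense family with $\mu(b\circ\pi\ne P)<\delta/2$. By the triangle inequality, $\sigma_{G,b,a}=\nu_{b\circ\pi}$ lies in a stable set of type $(c,\varepsilon)$ and radius $\delta/2$. This proves the first claim. $\square$

**Completing the classification.** Assume (i) of Theorem 3.4 and let $V$ be open. From all the families $\mathcal W_\varepsilon$, keep the pairs $(K,c)$ for which the closed $\varepsilon$-ball around $c$ lies in $V$. If $\mathbf X\in\mathcal C$ meets a kept set, then $J(\mathbf X)\in V$.

Conversely, let $J(\mathbf X)\in V$, and choose $\varepsilon$ so that the closed $2\varepsilon$-ball around $J(\mathbf X)$ lies in $V$. Some $(K,c)\in\mathcal W_\varepsilon$ has $K$ met by $\mathbf X$. Then $\rho(J(\mathbf X),c)\le\varepsilon$, so this pair is kept. Thus (i)⇒(iii). Since (ii)⇒(i) is trivial, Theorem 3.4 follows.

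**Constancy on rotations.** Assume the hypothesis of Theorem 3.5 and fix $\varepsilon$. Every tuple of eigenfrequencies of the translation by $\alpha\in\mathbb T^q$ has the form $M\alpha$, with $M$ an integer matrix. By Proposition 5.3, the countably many closed sets

$$
\{\alpha\in\mathbb T^q:M\alpha\in K\},\qquad (K,c)\in\mathcal W_\varepsilon,
$$

cover a nonmeagre set. One of them therefore contains a nonempty open set $O$. Fix its $M$, $K$ and $c$.

Let $\mathbf Y\in\mathcal C$ have zero entropy and infinitely many eigenvalues. Then $\Lambda(\mathbf Y)$ is dense in $\mathbb T$, so there is $\beta\in\Lambda(\mathbf Y)^q\cap O$. The system meets $K$ at $M\beta$, whence $\rho(J(\mathbf Y),c)\le\varepsilon$. The point $c$ does not depend on $\mathbf Y$, and $\varepsilon$ is arbitrary. So all these systems have the same value of $J$, which completes the proof of Theorem 3.5.

## 6. Conclusion and Discussion

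Consistency on one isomorphism class forces an estimator to be uniformly accurate, to any prescribed tolerance, on some $\bar d$-ball of stationary laws. This fact yields the Ornstein–Weiss theorem under a weaker hypothesis and the exact form of the Gutman–Hochman obstruction. Combined with Haar averaging, it shows that the irrational rotations carry no nonconstant observable invariant.

Our conditions are necessary and sufficient on separable classes and on classes with discrete spectrum. In both settings, convergence in probability and almost sure convergence give the same invariants. For general classes we prove only necessary conditions. Do the two modes of convergence always give the same invariants? Is there a classification like Theorem 3.4 for interval exchanges, where eigenfrequencies are typically absent?

## A. Proof details for Section 3

### A.1 Pairs of systems and the entropy theorem

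**Lemma A.1 (Limits of generators).** *Some law in $[\mathbf X]$ is a $\bar d$-limit of laws in $[\mathbf Y]$ on a fixed alphabet if and only if $h(\mathbf X)=h(\mathbf Y)$ and $\mathbf X\preceq\mathbf Y$.*

*Proof.* Necessity follows from (1). For sufficiency, let $P_j$ be partitions of $\mathbf Y$ with $\nu_{P_j}\to\nu\in[\mathbf X]$. Enlarge the alphabet so that $\log|A|>h(\mathbf Y)$. By (1), $h(\nu_{P_j})\to h(\mathbf X)=h(\mathbf Y)$. By (F2), there are generators $Q_j$ of $\mathbf Y$ whose distance to $P_j$ tends to zero. Then $\nu_{Q_j}\to\nu$. $\square$

*Proof of Corollary 3.3.* The class $[\mathbf X]\cup[\mathbf Y]$ is separable. By Theorem 3.1, the indicator of $[\mathbf X]$ is observable exactly when it is continuous, and it is then strongly observable. It is discontinuous exactly when one of the two classes contains a limit of the other. Apply Lemma A.1. $\square$

*Proof of Corollary 3.2.* By Theorem 3.1(a), $J$ is a continuous invariant. By Lemma A.1, it agrees on a system and any aperiodic factor of the same entropy. Systems of equal positive entropy share a Bernoulli factor of that entropy, by Sinai's theorem. Two zero-entropy systems are factors of any ergodic joining of them, which has zero entropy. Hence $J=F\circ h$ for some function $F$.

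Fix $k$. Choose a continuous path $p_t$ of probability vectors on $k$ letters, with entropy $t\in[0,\log k]$. The product of the i.i.d. law $p_t^{\mathbb Z}$ with a fixed generating process of an irrational rotation lies in $\mathcal E$. It has entropy $t$ and is $\bar d$-continuous in $t$. So $F$ is continuous on every $[0,\log k]$. $\square$

### A.2 Approximate factors need not be factors

The example uses systems with quasi-discrete spectrum in the sense of Abramov (1962).

**Proposition A.2.** *There are zero-entropy systems $\mathbf X\preceq\mathbf Y$, neither of which is a factor of the other.*

*Proof.* Let $1,\alpha,\beta_2,\beta_3,\dots$ be rationally independent. On infinite tori with Haar measure, define

$$
\begin{aligned}
\mathbf X:&\quad x_1\mapsto x_1+\alpha,\qquad x_i\mapsto x_i+x_{i-1}\quad(i\ge2);\\
\mathbf Y:&\quad u\mapsto u+\alpha,\qquad y_{j,2}\mapsto y_{j,2}+u+\beta_j\quad(j\ge2),\qquad y_{j,i}\mapsto y_{j,i}+y_{j,i-1}\quad(3\le i\le j).
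\end{aligned}
$$

Both are inverse limits of unipotent affine maps, so both have zero entropy. Write characters as finite integer combinations $\chi$ of coordinates. Then $\chi\circ T=\chi+D\chi+\tau(\chi)$, where $D$ is locally nilpotent and $\tau(\chi)\in\mathbb T$.

For $\mathbf X$ we have $\ker D=\mathbb Zx_1$. For $\mathbf Y$, the kernel consists of the characters $nu+\sum_jn_jy_{j,2}$ with $\sum_jn_j=0$. In both cases $\tau$ is injective on $\ker D$.

Suppose that $0\ne f\in L^2$ satisfies $f\circ T=c\,e(\xi)f$, for a character $\xi$ and a constant $|c|=1$. The moduli of its Fourier coefficients are invariant under $\chi\mapsto\chi+D\chi-\xi$. A character with nonzero coefficient therefore has some finite period $p$, and

$$
\sum_{k<p}(I+D)^k(D\chi-\xi)=0.
$$

The operator here is $pI$ plus a locally nilpotent one, so it is injective. Hence $D\chi=\xi$.

Taking $\xi=0$ shows that both systems are ergodic and that each eigenfunction is a multiple of a character in $\ker D$. For general $\xi$, the function $f\,e(-\chi)$ is an eigenfunction. So $f$ is a multiple of $e(\chi')$ for some $\chi'$ with $D\chi'=\xi$.

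Now $\beta_2-\beta_3$ belongs to $\Lambda(\mathbf Y)$ but not to $\Lambda(\mathbf X)=\mathbb Z\alpha$. Thus $\mathbf Y$ is not a factor of $\mathbf X$. For each $j$, the map $(u+\beta_j,y_{j,2},\dots,y_{j,j})$ is a factor map onto the first $j$ coordinates of $\mathbf X$. Every partition of $\mathbf X$ is a limit of functions of finitely many coordinates, so $\mathbf X\preceq\mathbf Y$.

Finally, suppose that $\mathbf X$ is a factor of $\mathbf Y$. Lift the functions $e(x_i)$ to $\mathbf Y$. By induction they are multiples of characters $e(\chi_i)$, with $\chi_1=u$ and $D\chi_{i+1}=\chi_i$. Thus $\chi_2$ lies in the image of every $D^k$. The coefficient of $y_{j,i}$ vanishes on that image when $k\ge j$, so $\chi_2\in\mathbb Zu$. Then $u=D\chi_2=0$, a contradiction. $\square$

## B. Proof details for Section 4

**Lemma B.1 (From certificates to an estimator).** *Suppose that, for every open $V$, the set $J^{-1}(V)$ is the intersection of $\mathcal C$ with a certifiable set. Then $J$ is strongly observable.*

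*Proof.* Fix $j\ge1$. Take certificates for the open balls of radius $2^{-j}$ centred in $\Delta_0$, and split each into countably many closed sets. This gives a list $(F_{j,i},c_{j,i})_{i\ge1}$ of closed sets of paths and corresponding centres. Under any $\nu\in\mathcal C$, almost surely the path lies in some $F_{j,i}$, and every such index satisfies $\rho(J(\nu),c_{j,i})<2^{-j}$.

Let $\hat c_j(n)=c_{j,i}$, where $i$ is the least index such that $x_{1:n}$ extends to a point of $F_{j,i}$. Use $i=1$ if there is none. Since the sets are closed, $\hat c_j(n)$ is almost surely eventually constant and within $2^{-j}$ of $J(\nu)$.

Output $\hat c_k(n)$ for the largest $k\le n$ such that

$$
\rho(\hat c_k(n),\hat c_j(n))\le2^{1-j}\quad\text{for all }j\le k.
$$

Almost surely, each fixed $j$ is eventually an admissible value of $k$. The output is then within $3\cdot2^{-j}$ of $J(\nu)$. $\square$

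**Lemma B.2 (Balls are certifiable).** *Let $\sigma$ be ergodic on $A^{\mathbb Z}$ and $r>0$. The set of $\nu\in\mathcal E$ on $A^{\mathbb Z}$ with $\bar d(\nu,\sigma)<r$ is certifiable.*

*Proof.* For a word $w$, let $\mathrm{emp}(w)$ be the stationary law on the periodic orbit of $w$. Fix a metric for weak convergence. Under $\sigma$, $\mathrm{emp}(y_{1:n})\to\sigma$ almost surely.

Choose increasing $N_j$ such that, with probability at least $1-2^{-j}$, the distance to $\sigma$ is at most $1/j$ for all $n\ge N_j$. For $N_j\le n<N_{j+1}$, let $\mathcal L_n$ consist of the words $w\in A^n$ with $\mathrm{emp}(w)$ within $1/j$ of $\sigma$. By the Borel–Cantelli lemma, $\sigma$-almost surely $y_{1:n}\in\mathcal L_n$ for all large $n$.

Let $d_n$ be normalized Hamming distance, and consider the $F_\sigma$ set

$$
F=\{x\in A^{\mathbb N}:\limsup_nd_n(x_{1:n},\mathcal L_n)<r\}.
$$

If $\nu$ is a law on $A^{\mathbb Z}$ with $\bar d(\nu,\sigma)<r$, Birkhoff's theorem for an optimal ergodic joining gives $\nu(F)=1$.

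Conversely, suppose that $\nu(F)>0$. Then $\nu$ is carried by $A^{\mathbb Z}$, by ergodicity. Take a $\nu$-generic $x\in F$ and nearest words $w^{(n)}\in\mathcal L_n$. Any weak limit point of $\mathrm{emp}(x_{1:n},w^{(n)})$ is a joining of $\nu$ and $\sigma$ with disagreement probability below $r$. $\square$

## C. Proof details for Section 5

### C.1 Copying a stationary law into an isomorphism class

Gutman & Hochman (2008, Section 3) copy a process that generates an extension of the same entropy. To allow an arbitrary nearby target, we store the information lost in copying. It is stored in rare long stretches, so a window of fixed length seldom sees it.

**Lemma C.1 (Copying).** *Let $h=h(\mathbf X)<\log|A|$ and $\gamma\in(0,1)$. There is $\delta>0$ such that, for every $P\in\mathrm{Gen}_A(\mathbf X)$, every stationary $\nu$ on $A^{\mathbb Z}$ with $\bar d(\nu,\nu_P)<\delta$, and every $n$, some $Q\in\mathrm{Gen}_A(\mathbf X)$ satisfies (2).*

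*Proof.* Put $\beta=\gamma/4$ and $g=(\log|A|-h)/2$. Choose $\theta\in(0,\beta)$ with $\Psi_A(\theta)<\beta g$, and let $\delta=\beta\theta$.

Fix $P$, $\nu$, $n$ and a joining $\lambda$ of $\nu_P$ and $\nu$ with disagreement probability below $\delta$. Let $M$ be large and $\ell=\lceil\beta M\rceil$. All $o(1)$ terms refer to $M\to\infty$. By the Shannon–McMillan theorem, there is $W\subseteq A^\ell$ with $|W|\le e^{\ell(h+g)}$ and $\nu_P(W)=1-o(1)$.

*Copying the target.* Let $U=(P\circ T^i)_{0\le i<M}$. By (F1), take a tower of height $M$ and measure $1-o(1)$ whose base $E$ is independent of $U$. Since $\mu$ is nonatomic, there is $V:E\to A^M$ such that $(U,V)$, under $\mu(\cdot\mid E)$, has the $M$-block law of $\lambda$.

Put $V'=V$ if $U$ and $V$ differ in at most $\theta M$ places, and $V'=U$ otherwise. Markov's inequality gives

$$
\mu(V'\ne V\mid E)\le\delta/\theta=\beta.
$$

*Storing the corrections.* Consider the message consisting of $U_{0:\ell-1}$ and the pairs $(i,U_i)$ with $U_i\ne V'_i$. By (1), the number of messages with $U_{0:\ell-1}\in W$ is at most

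$$
e^{\ell(h+g)+M\Psi_A(\theta)}\le e^{\ell(h+2g)}=|A|^\ell .
$$

Encode these messages injectively by words in $A^\ell$, and assign a fixed word to all other messages. Obtain $V''$ by writing this word over the first $\ell$ symbols of $V'$. Define $P'(T^iz)=V''_i(z)$ for $z\in E$ and $0\le i<M$, and put $P'=P$ off the tower. Then

$$
\mu(P\ne P')\le\theta+\ell/M\le2\beta+o(1).
$$

On a level $T^iE$ with $\ell\le i\le M-n$, the next $n$ symbols of the $P'$-process are $V'_{i:i+n-1}$. Their conditional law is within $\beta$ of $\nu_{1:n}$ in total variation. These levels have total measure $1-\beta-o(1)$. Hence

$$
d_{\rm TV}\bigl((\nu_{P'})_{1:n},\nu_{1:n}\bigr)\le2\beta+o(1).
$$

*Restoring a generator.* The processes of $P'$ and $\mathbf 1_E$ together determine $P$ off the tower, and on every column with $U_{0:\ell-1}\in W$. The remaining columns have measure $o(1)$. By (1),

$$
h\le h(\nu_{P'})+H_2(\mu(E))+o(1)=h(\nu_{P'})+o(1).
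$$

Thus (F2) gives a generator $Q$ with $\mu(Q\ne P')=o(1)$. Since $n$ is fixed, passing from $P'$ to $Q$ changes the $n$-block law by $o(1)$. As $2\beta<\gamma$, both bounds in (2) hold for large $M$. $\square$

### C.2 Approximating a generator by an injective block code

The next proof is a marker construction in the tradition of Krieger (1982).

**Lemma C.2 (Embedding).** *Let $\nu\in\mathcal E$ be a law on $A^{\mathbb Z}$, and let $B\supset A$ with $|B|\ge|A|+2$. Let $P:A^{\mathbb Z}\to B$ generate the system of $\nu$. For every $\gamma\in(0,1)$ there is an injective block code $\Phi:A^{\mathbb Z}\to B^{\mathbb Z}$ with $\nu\{\Phi(x)_0\ne P(x)\}<\gamma$.*

*Proof.* Fix letters $0\in A$ and $*\in B\setminus A$. Put $\beta=\gamma/5$, and choose $\theta\in(0,1/2)$ with

$$
\Psi_A(\theta)<\beta\log\frac{|B|-1}{|A|}. \tag{4}
$$

*An almost invertible code.* Since $P$ generates, some block code $\psi:B^{\mathbb Z}\to A^{\mathbb Z}$ recovers $x_0$ from the $P$-process with error probability below $\beta\theta/2$. Let $r$ be its radius.

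Let $\tau>0$. By aperiodicity, the word $*^m$ has $\nu_P$-probability below $\tau$ for some $m$. Approximate $P$ by a block code with error below $\tau/m$. In its output, replace by $0$ every symbol at which a word $*^m$ begins. The resulting block code $\phi$ never outputs $*^m$, and it differs from $P$ with probability at most $3\tau$. For small $\tau$,

$$
\nu\{\phi(x)_0\ne P(x)\}<\beta,\qquad\nu\{\psi\phi(x)_0\ne x_0\}<\beta\theta. \tag{5}
$$

*Active intervals.* Let $\ell=\lceil\beta M\rceil$. By (4), for large $M$ we have $\ell\le2\beta M$, $\ell+2r<M$ and

$$
|A|^{\ell+2r}e^{M\Psi_A(\theta)}\le(|B|-1)^{\ell-m-1}. \tag{6}
$$

There is a clopen $E\subseteq A^{\mathbb Z}$ with $E,\dots,T^{M-1}E$ disjoint and $M\nu(E)>1-\beta$. To obtain it, approximate a Rokhlin base by a clopen set $E'$ and remove $\bigcup_{0<i<M}T^{-i}E'$.

Call $[t,t+M)$ *active* if $T^tx\in E$ and $\psi\phi(x)$ differs from $x$ at no more than $\theta M$ of its sites. Active intervals are disjoint. The *message* of an active interval lists:

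- the first $\ell+r$ and the last $r$ symbols of $x$ in the interval;
- the relative positions of the disagreements, with the symbols of $x$ there.

By (1) and (6), the messages can be encoded injectively by words $w\in(B\setminus\{*\})^{\ell-m-1}$.

*The code.* On an active interval, let $\Phi(x)$ equal the header $0*^mw$ on the first $\ell$ sites and $\phi(x)$ on the other sites. Elsewhere let $\Phi(x)$ equal $x$. This is a block code.

The word $*^m$ occurs in $\Phi(x)$ only at its designated place in a header. Indeed, a stretch copied from $\phi(x)$ contains no such word and is bordered by letters other than $*$. So the output determines the active intervals and their messages.

Outside active intervals, $x$ is read directly. Inside one, each symbol of $x$ is either listed in the message or obtained by applying $\psi$ to the retained stretch of $\phi(x)$. Thus $\Phi$ is injective on all of $A^{\mathbb Z}$.

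*The error.* We have $\Phi(x)_0=P(x)$ unless one of four events occurs:

- $x$ lies outside the tower, with probability below $\beta$;
- $x$ lies in an inactive column, with probability at most $\beta$ by (5) and Markov's inequality;
- the origin lies in a header, with probability at most $2\beta$;
- $\phi(x)_0\ne P(x)$, with probability below $\beta$.

The total is less than $5\beta=\gamma$. $\square$

### C.3 Closedness of stable sets

**Lemma C.3.** *Every stable set is weakly closed.*

*Proof.* Let $\mathcal S$ have parameters $A,c,\varepsilon,\delta,N$, and let $\sigma_j\in\mathcal S$ converge weakly to $\sigma$. Fix $n\ge N$ and a stationary $\nu$ with $\bar d(\nu,\sigma)<\delta$. Take a joining $\lambda$ of $\sigma$ and $\nu$ with disagreement probability below $\delta$.

For $M>n$, let $\kappa$ be the Markov kernel giving the conditional law of $y_{1:M}$ given $x_{1:M}$ under $\lambda$. Define it arbitrarily on null words. Cut a $\sigma_j$-path into $M$-blocks, with an independent uniform offset, and pass the blocks independently through $\kappa$. This gives a stationary joining of $\sigma_j$ with an output law $\nu_j$.

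As $j\to\infty$, the joint law of an input block and its output tends to the $M$-block law of $\lambda$. Hence $\bar d(\nu_j,\sigma_j)<\delta$ for large $j$, and so $\mathrm{Err}_n(\nu_j,c)\le\varepsilon$.

A window of length $n$ crosses a block boundary with probability at most $n/M$. Therefore

$$
\limsup_{j\to\infty}d_{\rm TV}\bigl((\nu_j)_{1:n},\nu_{1:n}\bigr)\le n/M,
$$

which gives $\mathrm{Err}_n(\nu,c)\le\varepsilon+n/M$. Letting $M\to\infty$ shows that $\sigma\in\mathcal S$. $\square$
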